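# The 1-Laplacian with a total variation term: optimal measure data, Sobolev regularity and continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}(Du/|Du|)+|Du|=\mu$ with zero boundary values. Latorre and Segura de León obtained a unique $BV$ solution for nonnegative data in $L^{N,\infty}$, and later in $L^1$. We determine the largest cone of measures for which the problem is solvable, and prove uniqueness and stability in it. For sign-changing data we give a necessary and sufficient condition for existence. We also show that for $N\ge3$ the solution with nonnegative $L^{N,\infty}$ datum belongs to $W^{1,1}_0\cap W^{1,2}_{\rm loc}$. In every dimension, it is continuous for $L^N$ data and locally Hölder continuous for $L^q$ data with $q>N$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open with Lipschitz boundary. For a finite signed Borel measure $\mu$ on $\Omega$, consider
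$$-\operatorname{div}\Big(\frac{Du}{|Du|}\Big)+|Du|=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
Write $\mathcal H=\mathcal H^{N-1}$ and $N'=N/(N-1)$. Let $T_k$ denote truncation at height $k$. The pairing $(z,D\varphi)$ is recalled in Section 2.

**Definition.** A *local solution* in an open set $\omega$ is a function $0\le u\in BV(\omega)$ with $D^ju=0$ for which there is $z\in L^\infty(\omega;\mathbb R^N)$ such that
$$|z|\le1,\qquad -\operatorname{div}z+|Du|=\mu,\qquad (z,DT_ku)=|DT_ku|\quad\text{for all }k>0.$$
A *solution* of (P) is a local solution in $\Omega$ with zero trace.

This is the definition of [LS2], and for nonnegative $L^{N,\infty}$ data it is equivalent to that of [LS1]. We have only made the sign of $u$ explicit. The solutions constructed in those papers are nonnegative, and uniqueness needs such a restriction: $(N-1)\log|x|$ meets all the other requirements in $B_1$ with $\mu=0$ (compare [ADS]).

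### Previous results

Existence and uniqueness for $\mu=f\,dx$, $f\ge0$, were proved

* for $f\in L^q$, $q>N$, by Mazón and Segura de León [MS];
* for $f\in L^{N,\infty}$ by Latorre and Segura de León [LS1, Theorem 4.3];
* for $f\in L^1$, with a comparison principle, by the same authors [LS2].

Later work allows singular nonlinearities, still with nonnegative $L^1$ data; see [BOP] and the account in the introduction of [MOP]. The regularity obtained in these papers consists of $u\in BV$, $D^ju=0$, and Lebesgue summability or boundedness. For the homogeneous equation, which is the inverse mean curvature flow [HI], Chen and Lien [CL] recently proved that locally bounded $BV$ solutions are locally Lipschitz. I know of no earlier result giving continuity, or excluding a Cantor part, for general data in any Lebesgue class, even $L^\infty$.

### New results

Call a finite measure $\mu$ **diffuse** if $|\mu|(A)=0$ for every Borel set with $\mathcal H(A)<\infty$. Integrable functions are diffuse. So are many singular measures, such as $\mathcal H^s\llcorner A$ with $N-1<s<N$ and $\mathcal H^s(A)<\infty$.

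**Theorem 1 (optimal data).**

**(a)** Let $\mu$ be a diffuse signed measure. Then (P) has a solution if and only if
$$\int\varphi\,d\mu\ge-\int|\nabla\varphi|\,dx\qquad\text{for all }0\le\varphi\in C_c^\infty(\Omega). \tag{I}$$

**(b)** Let $u,v$ be solutions with diffuse data $\mu,\nu$, where $\nu\ge0$. Then
$$\int_\Omega\big|D\big[(e^{-v}-e^{-u})_+^4\big]\big|\le12\,(\mu-\nu)^+(\Omega).$$
In particular, $\mu\le\nu$ implies $u\le v$, and every nonnegative diffuse measure has exactly one solution.

**(c)** Let $\mu$ be any finite signed measure. Then (P) is solvable with datum $t\mu$ for every $t>0$ if and only if $\mu$ is nonnegative and diffuse.

By (c), the existence theorems of [MS, LS1, LS2], which hold for data of any size, extend to the nonnegative diffuse measures and to no larger cone.

**Theorem 2 (regularity).** Let $u$ be the solution with diffuse datum $\mu\ge0$. Suppose that $\mu=f\,dx$ on an open set $\omega\subset\Omega$.

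**(a)** If $f\in L^2_{\rm loc}(\omega)$, then $u\in W^{1,1}(\omega)$. Moreover, with an absolute constant $C$, for all $\eta\in C_c^\infty(\omega)$,
$$\int e^{-3u/2}\eta^2|\nabla u|^2\le C\int e^{-3u/2}\big(\eta^2f^2+|\nabla\eta|^2+|\eta||D^2\eta|\big). \tag{1}$$

**(b)** If $N\ge3$, $\omega=\Omega$ and $f\in L^{N,\infty}(\Omega)$, then $u\in W^{1,1}_0(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$.

**(c)** If $f\in L^N_{\rm loc}(\omega)$, then $u\in C(\omega)$. If $f\in L^q_{\rm loc}(\omega)$ with $q>N$, then $u\in C^{0,\alpha}_{\rm loc}(\omega)$ for some $\alpha=\alpha(N,q)>0$.

In [LS1], $W_0^{1,1}$ is described as the natural space for (P), but is replaced by $BV$ for lack of compactness. Part (b) shows that for $N\ge3$ all the solutions of [LS1, Theorem 4.3] do belong to it.

Section 8 gives examples on sharpness. For $N=2$ we exclude a Cantor part for $L^2$ data, but not for all $L^{2,\infty}$ data. We do not claim that $\alpha$ is optimal.

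The results also apply to the gradient terms $g(v)|Dv|$ of [LS1]. Let $g$ be continuous, positive a.e. and not integrable on $[0,\infty)$, and put $G(s)=\int_0^sg$. As in [LS1, Sections 6–7], that problem is understood as (P) for $u=G(v)$. Existence, uniqueness and continuity therefore carry over. If $\inf g>0$, then $G^{-1}$ is Lipschitz, so Theorem 2(b) and Hölder continuity carry over too.

### Sources of the methods

The integrating factor $e^{-u}$ comes from [MS]. Excluding jumps by normal traces follows [LS1], where the idea is credited to Giacomelli, Moll and Petitta. Comparison by paired test functions appears in [HI, MS, LS2, CL]. Isoperimetric conditions like (I) are familiar for total variation functionals with measure data [FS]. Section 6 starts from the classical Bochner–Reilly divergence identity, which also underlies the monotonicity of normalized total mean curvature along inverse mean curvature flow.

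The main new tools are the local comparison inequality (5) and the weighted identity (14).

## 2. Preliminaries

We use standard $BV$ theory [AFP] and identify functions with their precise representatives. The non-Lebesgue set of a $BV$ function is $\sigma$-finite for $\mathcal H$, so it is null for diffuse measures. Mollifications converge $\mathcal H$-a.e. If $D^ju=0$, then $|Du|$ is diffuse, it vanishes on each set $\{u=t\}$, and the ordinary chain rule holds [AFP, 3.92, 3.96, 3.99].

We also use three known facts.

**(F1)** ([An, CF]; see also [LS1, Section 3].) Let $z\in L^\infty(\omega;\mathbb R^N)$ have a finite measure as divergence, and let $\varphi\in BV\cap L^\infty$. Then
$$(z,D\varphi):=\operatorname{div}(\varphi z)-\varphi\operatorname{div}z$$
is a measure, and $|(z,D\varphi)|\le\|z\|_\infty|D\varphi|$. When $\omega=\Omega$, the zero extension of $z$ has a finite measure as divergence in $\mathbb R^N$, and $\operatorname{div}(\varphi z)(\Omega)=0$ if $\varphi$ has zero trace.

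**(F2)** ([CTZ], [CP, Section 3].) Let $X\in L^\infty(\mathbb R^N;\mathbb R^N)$ have a finite measure as divergence. Let $E$ be bounded with finite perimeter, and let $E^1$ be its set of points of density one. Then
$$\operatorname{div}(\mathbf 1_EX)=\mathbf 1_{E^1}\operatorname{div}X+\theta_E\,\mathcal H\llcorner\partial^*E,\qquad|\theta_E|\le\|X\|_{L^\infty(E)}.$$

**(F3)** ([MZ].) If a measure $\beta\ge0$ satisfies $\beta(B_r(x))\le Kr^{N-1}$ for all balls, then $\int|\varphi|\,d\beta\le C_NK\int|\nabla\varphi|$ for all $\varphi\in C_c^\infty(\mathbb R^N)$.

Let $\rho_n$ be standard symmetric mollifiers.

**Lemma 3.** Let $\beta\ge0$ be diffuse with bounded support. Suppose that $|f_n|\le\rho_n*\beta$ and $f_n\,dx\overset*\rightharpoonup\sigma$. If $\varphi_n$ is bounded in $BV(\mathbb R^N)\cap L^\infty$ and $\varphi_n\to\varphi$ in $L^1$, then
$$\int\varphi_nf_n\,dx\to\int\varphi\,d\sigma.$$

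*Proof.* For each $j$, the set where $\limsup_{r\to0}r^{1-N}\beta(B_r(x))>1/j$ has finite $\mathcal H$-measure [AFP, 2.56]. It is therefore $\beta$-null. Fix $\delta>0$. Egorov's theorem gives a Borel set $A$ and $r_0>0$ such that
$$\beta(A^c)\le\delta,\qquad\beta(B_r(x))\le\delta r^{N-1}\quad(x\in A,\ r\le r_0).$$
For any ball $B$ of radius $r_0/2$, the measure $\beta\llcorner(A\cap B)$ satisfies (F3) with $K=2^{N-1}\delta$. A finite partition of unity subordinate to such balls gives, for smooth $\psi$,
$$\int|\psi|\,d\beta\le\delta\|\psi\|_\infty+C_N\delta\|\nabla\psi\|_1+C_\delta\|\psi\|_1.$$
Applying this to $\psi=\rho_n*|\varphi_n-\rho_k*\varphi|$, we obtain
$$\limsup_n\Big|\int\varphi_nf_n-\int\rho_k*\varphi\,d\sigma\Big|\le C\delta+C_\delta\|\varphi-\rho_k*\varphi\|_1.$$
Since $|\sigma|\le\beta$, we have $\rho_k*\varphi\to\varphi$ boundedly $|\sigma|$-a.e. Let $k\to\infty$ and then $\delta\to0$. ∎

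**Lemma 4.** Let $(u,z)$ be a local solution with diffuse datum $\mu$, and let $0\le v\in BV$ with $D^jv=0$. Let $\Phi$ be $C^1$ and bounded, with bounded gradient, on $[0,\infty)^2$. Evaluating $\Phi$ and its partial derivatives at $(u,v)$, we have, as measures,
$$\Big|\operatorname{div}(\Phi z)+\Phi\mu-(\Phi+\Phi_u)|Du|\Big|\le|\Phi_v||Dv|. \tag{2}$$

*Proof.* The measure inside the absolute value is $(z,D\Phi)-\Phi_u|Du|$. For rational $c$, (F1) gives
$$\big|(z,D\Phi)-c|DT_ku|\big|=|(z,D(\Phi-cT_ku))|\le|D(\Phi-cT_ku)|.$$
Restrict this to $\{u<k\}$, use the chain rule, and let $k\to\infty$. Since $u<\infty$ $\mathcal H$-a.e.,
$$\big|(z,D\Phi)-c|Du|\big|\le|\Phi_u-c||Du|+|\Phi_v||Dv|.$$
Take densities with respect to $|Du|+|Dv|$. Outside one null set the inequality holds for all rational $c$, and we let $c\to\Phi_u$ pointwise. ∎

In particular, let $\psi\in C^1$ be bounded and Lipschitz, and let $\eta$ be Lipschitz with compact support. Then
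$$\int\eta\,(\psi+\psi')(u)\,d|Du|=\int\eta\,\psi(u)\,d\mu-\int\psi(u)\,z\cdot\nabla\eta. \tag{3}$$

## 3. A local comparison inequality

**Proposition 5.** Let $(u,z)$ and $(v,y)$ be local solutions in the same open set, with diffuse data $\mu$ and $\nu\ge0$. Put $w=(e^{-v}-e^{-u})_+$. For real $m\ge2$ define
$$\Phi=w^m\Big(e^{-u}+\frac w3\Big),\qquad\Psi=\Phi+\frac{w^{m+1}}{m+1}. \tag{4}$$
Then $0\le\Phi\le\Psi\le w^m\le1$, and
$$\frac{|Dw^{m+2}|}{3(m+2)}\le\Phi\,(\mu-\nu)+\operatorname{div}(\Phi z-\Psi y). \tag{5}$$

*Proof.* Write $U=e^{-u}$, $V=e^{-v}$ and $R=\Psi-\Phi$. Both $\Phi$ and $\Psi$ are $C^1$ in $(u,v)$, and they vanish with their gradients where $w=0$.

Where $w>0$ we have $V=U+w\le1$, $w_u=U$ and $w_v=-V$. Hence $\Psi\le w^mV$, $\Phi_v\le0$, and
$$\Phi_u=mw^{m-1}U^2+\tfrac{m-2}3w^mU\ge0,\qquad R_u=w^mU,\qquad R_v=-w^mV.$$
In particular $\Psi_u\ge0$. Lemma 4, applied to each solution, gives
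$$\operatorname{div}(\Phi z)+\Phi\mu\ge(\Phi+\Phi_u)|Du|+\Phi_v|Dv|,$$
$$\operatorname{div}(\Psi y)+\Psi\nu\le(\Psi+\Psi_v)|Dv|+\Psi_u|Du|.$$
Subtract the second inequality from the first. The coefficients of $|Du|$ and $|Dv|$ become
$$\Phi-R_u=\frac{w^{m+1}}3,\qquad-R_v-\Psi=\Big(\frac23-\frac1{m+1}\Big)w^{m+1}\ge\frac{w^{m+1}}3.$$
Finally, use $\Psi\nu\ge\Phi\nu$ and $|Dw^{m+2}|\le(m+2)w^{m+1}(|Du|+|Dv|)$. ∎

**Proof of Theorem 1(b).** Take $m=2$ and integrate (5) over $\Omega$. Since $\Phi$ and $\Psi$ have zero trace, the divergence term contributes nothing. This proves the estimate. If $\mu\le\nu$, then $w^4$ has zero gradient and zero trace, so $u\le v$. Existence for $\mu\ge0$ follows from part (a), proved next. ∎

## 4. Existence and optimality

### Proof of Theorem 1(a)

If $u$ is a solution and $\varphi\ge0$, then
$$\int\varphi\,d\mu=\int z\cdot\nabla\varphi+\int\varphi\,d|Du|\ge-\int|\nabla\varphi|.$$
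So (I) is necessary. Conversely, let $\mu$ be diffuse and satisfy (I). We extend $\mu$ and functions on $\Omega$ by zero.

**Step 1: approximation.** With $\varepsilon=1/n$, set
$$F(\xi)=\sqrt{\varepsilon^2+|\xi|^2}-\varepsilon+\tfrac\varepsilon2|\xi|^2,\qquad a=\nabla F,$$
$$h_n(x,s)=\rho_n*\mu^+(x)-\min(ns_+,1)\,\rho_n*\mu^-(x).$$
For $M>0$ let $\tau(s)=\min(s_+,M)$. The Leray–Lions theorem [LL] gives $u_n\in W^{1,2}_0(\Omega)$ with
$$-\operatorname{div}\big(e^{-\tau(u_n)}a(\nabla u_n)\big)=e^{-\tau(u_n)}h_n(x,u_n).$$
Testing with $\min(u_n,0)$ shows $u_n\ge0$. Testing with $e^{\tau(u_n)}(u_n-k)_+$, $k\ge0$, gives
$$\varepsilon\int|\nabla(u_n-k)_+|^2\le\|h_n\|_\infty\int(u_n-k)_+.$$
Stampacchia's lemma then bounds $u_n$ independently of $M$. Choose $M$ above this bound, and put
$$z_n=a(\nabla u_n),\qquad b_n=z_n\cdot\nabla u_n,\qquad f_n=h_n(\cdot,u_n).$$
Testing with $e^{u_n}\varphi$ shows that
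$$-\operatorname{div}z_n+b_n=f_n \tag{6}$$
holds against all $\varphi\in W^{1,2}_0\cap L^\infty$. The choice $\varphi=1-e^{-u_n}$ gives
$$\int b_n=\int(1-e^{-u_n})f_n\le|\mu|(\Omega). \tag{7}$$
Also
$$b_n\ge|\nabla u_n|-\varepsilon,\qquad b_n\ge\varepsilon|\nabla u_n|^2,\qquad|z_n|\le1+\varepsilon|\nabla u_n|. \tag{8}$$
Thus $u_n$ is bounded in $BV(\mathbb R^N)$, and $\varepsilon\nabla u_n\to0$ in $L^2$. Along a subsequence:

* $u_n\to u\ge0$ in $L^1$ and a.e.;
* $z_n\rightharpoonup z$ in $L^2$, with $|z|\le1$;
* $b_n\,dx\overset*\rightharpoonup\gamma$, with $\gamma\ge|Du|$ on $\mathbb R^N$;
* $\lambda_n:=(1-nu_n)_+\,\rho_n*\mu^-\overset*\rightharpoonup\lambda$, with $0\le\lambda\le\mu^-$.

Hence $f_n\overset*\rightharpoonup\hat\mu:=\mu+\lambda$, which is diffuse. Passing to the limit, using Lemma 3, we find
$$-\operatorname{div}z+\gamma=\hat\mu,\qquad-\operatorname{div}(e^{-u}z)=e^{-u}\hat\mu\qquad\text{in }\Omega, \tag{9}$$
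$$\gamma(\mathbb R^N)=\int(1-e^{-u})\,d\hat\mu. \tag{10}$$
Since $\int T_1(u_n)\lambda_n\le\mu^-(\Omega)/n$, Lemma 3 also shows that $\lambda$ is concentrated on $\{u=0\}$.

**Step 2: $\gamma=|Du|$, no jumps, and zero trace.** Let $X$ be the zero extension of $e^{-u}z$, and let $E_t=\{u>t\}$. For a.e. $t>0$, the set $E_t$ has finite perimeter and agrees with $E_t^1$ up to a $|\hat\mu|$-null set. Moreover $E_t^1\subset\Omega$, because $\partial\Omega$ is Lipschitz.

The measure $\operatorname{div}(\mathbf 1_{E_t}X)$ has total mass zero. Hence (F2) and (9) give
$$\int_{E_t}e^{-u}\,d\hat\mu=\int_{\partial^*E_t}\theta_{E_t}\,d\mathcal H\le e^{-t}\mathcal H(\partial^*E_t).$$
Multiply by $e^t$ and integrate over $t>0$. By (10), Fubini's theorem and the coarea formula, $\gamma(\mathbb R^N)\le|Du|(\mathbb R^N)$. Since $\gamma\ge|Du|$, equality holds throughout. Thus $\gamma=|Du|$, and for a.e. $t>0$,
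$$\theta_{E_t}=e^{-t}\qquad\mathcal H\text{-a.e. on }\partial^*E_t.$$

Take two such levels $s<t$, and let $S=\partial^*E_s\cap\partial^*E_t$. On $S$, both $E_s$ and $E_t$ have density $1/2$, so $E_s\setminus E_t$ has density zero. Restrict the identity
$$\operatorname{div}(\mathbf 1_{E_s}X)-\operatorname{div}(\mathbf 1_{E_t}X)=\operatorname{div}(\mathbf 1_{E_s\setminus E_t}X)$$
to $S$. By (F2), $(e^{-s}-e^{-t})\mathcal H\llcorner S=0$, so $\mathcal H(S)=0$.

As $s,t$ range over a countable dense set of such levels, the sets $S$ cover $\mathcal H$-almost all of the jump set of $u$ in $\mathbb R^N$. So the zero extension of $u$ has no jump part. This means that $D^ju=0$ in $\Omega$ and that $u$ has zero trace.

**Step 3: the pairing.** Let $J_k(s)=\int_0^sT_k$. Testing (6) with $T_ku_n$ and using (8),
$$\int|\nabla T_ku_n|+\int|\nabla J_k(u_n)|\le\int T_k(u_n)f_n+o(1).$$
By lower semicontinuity, Lemma 3 and the chain rule,
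$$|DT_ku|(\Omega)\le\int T_ku\,d(\hat\mu-|Du|)=(z,DT_ku)(\Omega).$$
The reverse inequality follows from (F1). Put $\sigma=\mu-|Du|$. Since $\lambda$ is concentrated on $\{u=0\}$,
$$\int T_ku\,d\sigma=|DT_ku|(\Omega)\qquad(k>0). \tag{11}$$

**Step 4: removing $\lambda$.** We keep $u$ and change the vector field. Since $\sigma\le-\operatorname{div}z$,
$$\int\varphi\,d\sigma\le|D\varphi|(\Omega) \tag{12}$$
for all $0\le\varphi\in BV\cap L^\infty$ with zero trace. By mollification, (I) extends to nonnegative bounded $BV$ functions with compact support in $\Omega$.

Let $\varphi\ge0$ be Lipschitz with compact support, and put $\psi=jT_1u$. Write
$$\varphi=\psi-(\psi-\varphi)_++(\varphi-\psi)_+.$$
Apply (11), (12) and (I) to the three terms respectively. By the coarea formula, $|D(\psi-\varphi)_+|+|D(\varphi-\psi)_+|=|D(\psi-\varphi)|$. Therefore
$$\begin{aligned}\int\varphi\,d\sigma&\ge|D\psi|(\Omega)-|D(\psi-\varphi)|(\Omega)-\int(\varphi-\psi)_+\,d|Du|\\&\ge-\int|\nabla\varphi|-\int(\varphi-jT_1u)_+\,d|Du|.\end{aligned}$$
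The last integral tends to zero as $j\to\infty$, because $|Du|(\{u=0\})=0$.

Splitting into positive and negative parts, we conclude that $|\int\varphi\,d\sigma|\le\int|\nabla\varphi|$ for all $\varphi\in C_c^\infty(\Omega)$. The Hahn–Banach theorem gives $\tilde z$ with $|\tilde z|\le1$ and $-\operatorname{div}\tilde z=\sigma$. By (11) and (F1), the nonnegative measure $|DT_ku|-(\tilde z,DT_ku)$ has mass zero. Hence $(u,\tilde z)$ solves (P). ∎

### Proof of Theorem 1(c)

Sufficiency follows from (a). Suppose that $(u_t,z_t)$ is a solution with datum $t\mu$ for every $t>0$. The proof that (I) is necessary did not use diffuseness. Applying (I) to $t\mu$ and letting $t\to\infty$ gives $\mu\ge0$.

Let $K\subset\Omega$ be compact with $\mathcal H(K)<\infty$. Cover $K$ by finitely many balls that meet it, with radii $r_i<\delta$ and $\sum r_i^{N-1}\le C_N\mathcal H(K)+1$. Let $\varphi_\delta$ be the maximum of standard cutoffs equal to one on these balls and supported in their doubles. Then $\varphi_\delta\to\mathbf 1_K$ pointwise, and $\int|\nabla\varphi_\delta|\le C(\mathcal H(K)+1)$. Since $|Du_t|(K)=0$,
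$$t\mu(K)=\lim_{\delta\to0}\int z_t\cdot\nabla\varphi_\delta\le C(\mathcal H(K)+1).$$
Letting $t\to\infty$ gives $\mu(K)=0$. By inner regularity, $\mu$ is diffuse. ∎

## 5. Local bounds

From now on, suprema and infima of functions are essential, and $u_B$ denotes the mean of $u$ over $B$.

**Lemma 6.** There is $\varepsilon_0=\varepsilon_0(N)>0$ with the following properties. Let $u$ be a local solution near $\overline{B_r(x)}$ with diffuse datum $\mu\ge0$, and write $B_s=B_s(x)$.

**(i)** $|Du|(B_r)\le\mu(B_r)+C_Nr^{N-1}$.

**(ii)** If $\kappa\ge0$, $0<p\le2$ and $W=(e^{-u}-\kappa)_+$, then $\sup_{B_{r/2}}W^p\le C_{N,p}\,r^{-N}\int_{B_r}W^p$.

**(iii)** Suppose that $x$ is a Lebesgue point of $u$, that $\mu(B_s)\le\varepsilon_0s^{N-1}$ for all $s\le r$, and that $|\{u>t\}\cap B_r|\le\varepsilon_0r^N$. Then $u(x)\le t$.

*Proof.* (i) Take $\psi=1$ in (3), and let radial cutoffs $\eta$ increase to $\mathbf 1_{B_r}$.

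(ii) For $m\ge2$, the function $\psi(s)=(e^{-s}-\kappa)_+^m$ satisfies $-(\psi+\psi')\ge|\psi'|/2$. So (3) gives $\int\eta\,d|DW^m|\le2\int W^m|\nabla\eta|$ for $\eta\ge0$. By Sobolev's inequality,
$$\|W^m\|_{L^{N'}(B_s)}\le\frac{C_N}{s'-s}\int_{B_{s'}}W^m\qquad(s<s'\le r).$$
Moser iteration with $m=2(N')^j$ gives $\sup_{B_s}W^2\le C(s'-s)^{-N}\int_{B_{s'}}W^2$. For $p<2$, Young's inequality then yields
$$\sup_{B_s}W\le\tfrac12\sup_{B_{s'}}W+C(s'-s)^{-N/p}\|W\|_{L^p(B_r)}.$$
Since $W$ is bounded, the usual iteration over radii absorbs the first term on the right.

(iii) In (3), take smooth nondecreasing $\psi$ with values in $[0,1]$ that increase to $\mathbf 1_{(t,\infty)}$. With $E=\{u>t\}$, Sobolev's inequality gives
$$\|\eta\mathbf 1_E\|_{N'}\le C\Big(\int_E|\nabla\eta|+\int\eta\,d\mu\Big).$$
Thus $\vartheta(s)=s^{-N}|E\cap B_s|$ satisfies
$$\vartheta(s/2)^{1/N'}\le C_0\big(\vartheta(s)+s^{1-N}\mu(B_s)\big).$$
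Choose $\varepsilon_0$ smaller than the volume of the unit ball, with $(2C_0\varepsilon_0)^{N'}\le\varepsilon_0$. By induction, $\vartheta(2^{-j}r)\le\varepsilon_0$ for all $j$. So $E$ does not have density one at $x$, and $u(x)\le t$. ∎

## 6. Sobolev regularity

### Proof of Theorem 2(a)

By uniqueness, $u$ is the limit constructed in Section 4. Since $\mu\ge0$, the datum $f_n=\rho_n*\mu$ is smooth and nonnegative, and $f_n\to f$ in $L^2_{\rm loc}(\omega)$.

For fixed $n$, equation (6) is uniformly elliptic, with smooth coefficients and quadratic growth in the gradient. Bounded weak solutions of such equations are smooth in the interior [LU, Chapter 4]. Thus $u_n\in C^\infty(\Omega)$.

Drop the index $n$ and put
$$H=\operatorname{div}z=b-f,\qquad Y=(z\cdot\nabla)z,\qquad T=\operatorname{tr}\big((Dz)^2\big),\qquad Q=b-F(\nabla u).$$
We claim that
$$\operatorname{div}(Hz-Y)=H^2-T,\qquad Y\cdot\nabla u=z\cdot\nabla Q,\qquad T\ge0,\qquad0\le Q\le b/2. \tag{13}$$
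The first identity is direct differentiation. The second follows from $\partial_iQ=\partial_iz\cdot\nabla u$. Next, $Dz=D^2F(\nabla u)D^2u$ is the product of a positive definite matrix and a symmetric one. It therefore has real eigenvalues, and $T\ge0$. Finally, with $s=\sqrt{\varepsilon^2+|\nabla u|^2}\ge\varepsilon$,
$$Q=\frac{\varepsilon(s-\varepsilon)}s+\frac\varepsilon2|\nabla u|^2,\qquad b=\frac{(s+\varepsilon)(s-\varepsilon)}s+\varepsilon|\nabla u|^2,$$
which gives the last claim.

Let $\phi=e^{-ku}$, so that $\operatorname{div}(\phi z)=\phi(H-kb)$. By (13),
$$\operatorname{div}\big(\phi(Hz-Y-kQz)\big)=-\phi\,[T+(kb-H)(H-kQ)].$$
Also $\phi Y=\operatorname{div}(\phi\,z\otimes z)-\phi(H-kb)z$. Combining these,
$$\phi\,[T+(kb-H)(H-kQ)]=\operatorname{div}\operatorname{div}(\phi\,z\otimes z)-\operatorname{div}\big(\phi\,(2H-kb-kQ)\,z\big). \tag{14}$$

Choose $k=3/2$. Then $kb-H=b/2+f\ge0$ and $H-kQ\ge b/4-f$. Hence
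$$(kb-H)(H-kQ)\ge\frac{b^2}8-\frac{bf}4-f^2\ge\frac{b^2}{16}-\frac54f^2.$$
Moreover $|2H-kb-kQ|\le b/2+2f$. Multiply (14) by $\eta^2$ and integrate by parts:
$$\frac1{16}\int\phi\eta^2b^2\le\int\phi\Big(\frac54\eta^2f^2+|z|^2|D^2(\eta^2)|+(b+4f)|z||\eta||\nabla\eta|\Big).$$
By Young's inequality, and restoring the index,
$$\int e^{-3u_n/2}\eta^2b_n^2\le C\int e^{-3u_n/2}\Big(\eta^2f_n^2+|z_n|^2\big(|\nabla\eta|^2+|\eta||D^2\eta|\big)\Big).$$

By (8), $|\nabla u_n|\le b_n+\varepsilon$ and $|z_n|^2\le2+2|\varepsilon\nabla u_n|^2$. The last term tends to zero in $L^1$. So $e^{-3u_n/4}$ is bounded in $W^{1,2}_{\rm loc}(\omega)$, and its limit $e^{-3u/4}$ belongs to that space.

The chain rule gives $De^{-3u/4}=-\frac34e^{-3u/4}Du$, and $u<\infty$ holds $|Du|$-a.e. Hence $Du$ has no singular part in $\omega$, that is, $u\in W^{1,1}(\omega)$. Weak lower semicontinuity gives (1). ∎

### Proof of Theorem 2(b)

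Since $N\ge3$, we have $L^{N,\infty}(\Omega)\subset L^2(\Omega)$. Part (a) and the zero trace give $u\in W_0^{1,1}(\Omega)$. As $u$ may be unbounded, it remains to remove the weight in (1).

Fix a compact set $K\subset\Omega$, and take $d>0$ small compared with $\operatorname{dist}(K,\partial\Omega)$. Constants may now depend on $f$ and $d$.

Since $f\in L^{N,\infty}$, we have $\mu(B_r)\le Cr^{N-1}$ for all balls. By Lemma 6(i) and Poincaré's inequality, $u$ has bounded mean oscillation on balls in $\Omega$. The John–Nirenberg inequality gives $p\in(0,2]$ such that $\int_Be^{p|u-u_B|}\le C|B|$ for $B=B_r(x)$, $x\in K$, $r\le d$. Lemma 6(ii) with $\kappa=0$ now implies
$$u_{B_r(x)}\le\inf_{B_{r/2}(x)}u+C. \tag{15}$$

Put $r_j=2^{-j}d$. Let $G_j$ be the set of Lebesgue points $x\in K$ of $u$ for which $j\ge0$ is the least index such that
$$\mu(B_s(x))\le\varepsilon_0s^{N-1}\qquad\text{for all }s\le r_j.$$
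The uncentred maximal function $Mf$ belongs to $L^{N,\infty}(\mathbb R^N)$. It is finite a.e., so the sets $G_j$ cover almost all of $K$.

For $x\in G_j$, Chebyshev's inequality and Lemma 6(iii) give $u(x)\le u_{B_{r_j}(x)}+C$. By (15),
$$u(x)\le\inf_{B_{r_j/2}(x)}u+C\qquad(x\in G_j).$$
Cover $G_j$ by balls $B$ of radius $r_j/8$, centred in $G_j$, whose doubles have bounded overlap. If $x\in B\cap G_j$, then $2B\subset B_{r_j/2}(x)$, so $u(x)\le\inf_{2B}u+C$. Thus (1), with a cutoff between $B$ and $2B$, yields
$$\int_{B\cap G_j}|\nabla u|^2\le C\int_{2B}(f^2+r_j^{-2}).$$
In particular $\int_{G_0}|\nabla u|^2<\infty$.

Let $j\ge1$ and $x\in B\cap G_j$. By minimality of $j$, there is $s\in(r_j,2r_j]$ with $\mu(B_s(x))>\varepsilon_0s^{N-1}$. Hence $Mf\ge c/r_j$ on $B_s(x)\supset2B$. Summing over the balls,
$$\int_{G_j}|\nabla u|^2\le C\int_{\{Mf\ge c/r_j\}}(Mf)^2\le Cr_j^{N-2}.$$
This is summable in $j$ because $N\ge3$. ∎

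## 7. Continuity: proof of Theorem 2(c)

The equation is invariant under the rescaling
$$u_r(x)=u(x_0+rx),\qquad f_r(x)=rf(x_0+rx).$$

**Step 1: a Hölder estimate for $e^{-u}$.** Let $u$ be a local solution in $B_3$ with datum $f\ge0$. For $|h|\le1$, apply Proposition 5 with $v=u(\cdot+h)$, so that $w=(e^{-u(\cdot+h)}-e^{-u})_+$. Test (5) with a Lipschitz $\eta\ge0$ supported in $\overline{B_1}$, and discard the term $-\Phi\nu$. Sobolev's inequality and $w\le1$ give
$$\|\eta w^{m+2}\|_{N'}\le C_N\,m\int w^m(\eta f+|\nabla\eta|)\qquad(m\ge2). \tag{16}$$

We claim that any $0\le u\in BV(B_3)$ satisfying (16) for all such $h,\eta,m$, with $f\in L^q(B_1)$ and $q>N$, obeys
$$[e^{-u}]_{C^{0,\alpha}(B_{1/2})}\le C\big(N,q,\|f\|_{L^q(B_1)},|Du|(B_3)\big). \tag{17}$$

Put $\chi=N'/q'>1$, $m_0=2$ and $m_{j+1}=\chi(m_j+2)$. Then
$$m_j\chi^{-j}\to L:=2+\frac{2\chi}{\chi-1}.$$
Let $s_j=\frac12+2^{-j-1}$ and $A_j=\|w^{m_j}\|_{L^{q'}(B_{s_j})}$. By (16) and Hölder's inequality,
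$$A_{j+1}=\|w^{m_j+2}\|_{L^{N'}(B_{s_{j+1}})}^{\chi}\le(C\,2^jm_jA_j)^\chi.$$
The product $\prod_j(C2^jm_j)^{\chi^{-j}}$ converges, so $A_j^{\chi^{-j}}\le CA_0$. Letting $j\to\infty$,
$$\sup_{B_{1/2}}w^L\le C\Big(\int_{B_1}w\Big)^{1/q'}\le C\big(|h|\,|Du|(B_3)\big)^{1/q'}.$$
As $h$ is arbitrary, this proves (17) with $\alpha=1/(Lq')$.

**Step 2: local boundedness.** Suppose $f\in L^N_{\rm loc}(\omega)$, and fix $x_0\in\omega$. As $r\to0$, we have $f_r\to0$ in $L^N(B_R)$ for every $R$. So for small $r$,
$$\int_{B_s(x)}f_r\le\varepsilon_0s^{N-1}\qquad(x\in B_1,\ s\le1).$$
By Lemma 6(iii),
$$|\{u_r>t\}\cap B_2|\le\varepsilon_0\quad\Longrightarrow\quad\sup_{B_1}u_r\le t. \tag{18}$$
Taking $t$ large shows that $u$ is bounded near $x_0$. Together with (17), this proves Hölder continuity when $q>N$.

**Step 3: the case $f\in L^N_{\rm loc}$.** By Step 2 and Lemma 6(i), there are $r_j\to0$ such that $u_{r_j}\to u_0$ in $L^1_{\rm loc}(\mathbb R^N)$. The limit is bounded and nonnegative, and $|Du_0|(B_R)\le C_NR^{N-1}$ for all $R$.

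For each fixed $R$, inequality (16) for $u_{r_j}(R\,\cdot)$ passes to the limit. Thus $u_0(R\,\cdot)$ satisfies (16) with $f=0$. By (17),
$$|e^{-u_0(x)}-e^{-u_0(y)}|\le C(|x-y|/R)^\alpha\qquad(x,y\in B_{R/2}),$$
with $C$ independent of $R$. Hence $u_0$ is a constant $\ell$.

Now (18) gives $\limsup_j\sup_{B_1}u_{r_j}\le\ell$. Lemma 6(ii) with $\kappa=e^{-\ell}$ gives $\liminf_j\inf_{B_{1/2}}u_{r_j}\ge\ell$. The essential oscillation of $u$ on $B_r(x_0)$ is monotone in $r$, so it tends to zero. This holds at every $x_0\in\omega$, and therefore $u$ has a continuous representative. ∎

## 8. Examples

**Regularity.** Let $U$ be continuous and nonincreasing on $(0,1]$, with $U(1)=0$ and $u=U(|x|)\in BV(B_1)$. Then $u$ solves (P) in $B_1$ with
$$z=-\frac x{|x|},\qquad\mu=\frac{N-1}{|x|}\,dx+|Du|.$$

* If $U$ is a decreasing Cantor function, the solution has a Cantor part. So $BV$ is needed in Theorem 1.
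* If $U'$ is supported near $r=1/2$ and belongs to $L^q\setminus L^2$, $q<2$, then $f\in L^q$ but the left side of (1) can be infinite. So the exponent $2$ cannot be lowered for that conclusion.
* If $U=-\log r$, as in [LS1], then $f=N/|x|\in L^{N,\infty}$ and $u$ is unbounded. So $L^N$ cannot be replaced by $L^{N,\infty}$ in Theorem 2(c). For $N=2$ this $u$ is not in $W^{1,2}_{\rm loc}$, so Theorem 2(b) needs $N\ge3$.

**Uniqueness fails for sign-changing data.** In $B_3$, with $r=|x|$, put
$$u_1=\min(r,1,3-r),\qquad\zeta(r)=\max(-1,\min(1,3-2r)),\qquad z_1=\zeta\,\frac xr.$$
Then $u_1$ solves (P) with $f=-\operatorname{div}z_1+|\nabla u_1|\in L^{N,\infty}$.

Let $r_0\in(1,2)$ be the first radius at which $\zeta-\frac1N\min(r,r^{1-N})$ equals $-1$. Let $\zeta_2$ be this function for $r\le r_0$, and $-1$ for $r>r_0$. Then $z_2=\zeta_2\,x/r$ satisfies $|z_2|\le1$, and $-\operatorname{div}z_2=f$ in $B_{r_0}$.

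The function $f-(N-1)/r$ equals $1$ on $(2,3)$. On $(r_0,2)$ it equals $2-(N-1)(1+\zeta)/r$, which is positive because $1+\zeta\le1/N$ there. Hence
$$u_2(x)=\int_{\max(|x|,r_0)}^3\Big(f(s)-\frac{N-1}s\Big)\,ds$$
is a second nonnegative Lipschitz solution, with field $z_2$. So the hypothesis $\nu\ge0$ in Theorem 1(b) cannot be dropped.

## References

[ADS] B. Abdellaoui, A. Dall'Aglio, S. Segura de León, *Multiplicity of solutions to elliptic problems involving the 1-Laplacian with a critical gradient term*, Adv. Nonlinear Stud. 17 (2017).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[An] G. Anzellotti, *Pairings between measures and bounded functions and compensated compactness*, Ann. Mat. Pura Appl. 135 (1983).

[BOP] F. Balducci, F. Oliva, F. Petitta, *Finite energy solutions for nonlinear elliptic equations with competing gradient, singular and $L^1$ terms*, J. Differential Equations (2024).

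[CF] G.-Q. Chen, H. Frid, *Divergence-measure fields and hyperbolic conservation laws*, Arch. Ration. Mech. Anal. 147 (1999).

[CL] W.-C. Chen, C.-K. Lien, *Local regularity and $p$-harmonic approximation for weak inverse mean curvature flow*, arXiv:2611.10533.

[CP] G. E. Comi, K. R. Payne, *On locally essentially bounded divergence measure fields and sets of locally finite perimeter*, Adv. Calc. Var. 13 (2020).

[CTZ] G.-Q. Chen, M. Torres, W. P. Ziemer, *Gauss–Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws*, Comm. Pure Appl. Math. 62 (2009).

[FS] E. Ficola, T. Schmidt, *Lower semicontinuity and existence results for anisotropic TV functionals with signed measure data*, arXiv:2404.07631.

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[LL] J. Leray, J.-L. Lions, *Quelques résultats de Višik sur les problèmes elliptiques non linéaires par les méthodes de Minty–Browder*, Bull. Soc. Math. France 93 (1965).

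[LS1] M. Latorre, S. Segura de León, *Elliptic equations involving the 1-Laplacian and a total variation term with $L^{N,\infty}$-data*, Rend. Lincei Mat. Appl. 28 (2017); arXiv:1607.06638.

[LS2] M. Latorre, S. Segura de León, *Existence and comparison results for an elliptic equation involving the 1-Laplacian and $L^1$-data*, J. Evol. Equ. 18 (2018); arXiv:1607.06653.

[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[MOP] A. J. Martínez Aparicio, F. Oliva, F. Petitta, *Existence and classification of solutions for singular 1-Laplacian equations with gradient terms*, arXiv:2610.22027.

[MS] J. M. Mazón, S. Segura de León, *The Dirichlet problem for a singular elliptic equation arising in the level set formulation of the inverse mean curvature flow*, Adv. Calc. Var. 6 (2013).

[MZ] N. G. Meyers, W. P. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977).
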